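\documentclass[reqno]{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}

\numberwithin{equation}{section}

\begin{document}

\title[Killing tensors of the multi-peakon metric]{Killing tensors and commuting operators for the multi-peakon metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local Killing tensors of the metric which governs the motion of $n\geq2$ Camassa--Holm peakons are precisely the polynomials in the spectral invariants. This answers a question of Bolsinov, Konyaev and Matveev. We also classify the first integrals that are rational or algebraic in the momenta, and show that the Laplace--Beltrami operator commutes with no differential operators besides polynomials in itself and the total momentum.
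\end{abstract}

\maketitle

\section{Introduction}

The {\em Killing tensors} of a Riemannian metric are the first integrals of its geodesic flow which are homogeneous polynomials in the momenta. They account for separation of variables and supply the principal symbols of the operators that commute with the Laplacian. All of them are known for spaces of constant curvature \cite{th86}, and a generic metric has only the trivial ones \cite{krma16}. For a given metric, however, one usually has to solve an overdetermined system for one degree at a time; see \cite{krma12} for an example. In this article we find the Killing tensors of every degree for the metric $g$ with geodesic Hamiltonian
\begin{align}\label{eqnH}
 H(q,p)=\frac12\sum_{i,j=1}^n g^{ij}(q)p_ip_j, \qquad g^{ij}(q)=\E^{-|q_i-q_j|},
\end{align}
on the chamber $\Ch=\{q\in\R^n \mid q_1<\dots<q_n\}$, where $n\geq2$ is arbitrary. The interest in this metric goes back to \cite{caho93, cahohy94}: a superposition of peakons $u(\xi,t)=\sum_j p_j(t)\E^{-|\xi-q_j(t)|}$ is a weak solution of the Camassa--Holm equation
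\begin{align*}
 u_t-u_{\xi\xi t}+3uu_\xi=2u_\xi u_{\xi\xi}+uu_{\xi\xi\xi}
\end{align*}
when $(q,p)$ follows the flow of $H$. Its geodesics and curvature have been studied for two and three peakons in \cite{cikr, kr}.

The flow of $H$ is completely integrable \cite{cafr96, cahohy94, rabr96}. It preserves the eigenvalues of the matrix $L$ with entries $L_{ij}=\E^{-|q_i-q_j|/2}p_j$, whose elementary symmetric functions
\begin{align}\label{eqnIk}
 I_k=\sum_{i_1<\dots<i_k}p_{i_1}\cdots p_{i_k}\prod_{r=1}^{k-1}\bigl(1-\E^{q_{i_r}-q_{i_{r+1}}}\bigr), \qquad k=1,\dots,n,
\end{align}
are independent Killing tensors in involution, with $2H=I_1^2-2I_2$. In their collection of open problems \cite{bokoma}, Bolsinov, Konyaev and Matveev ask whether there are Killing tensors that are not generated by these spectral invariants. We are not aware of an earlier answer. The question cannot be decided by the usual argument with dense orbits on invariant tori, because peakons scatter. Like other scattering systems \cite{agdaso06, ayfe}, the flow has $2n-1$ independent analytic first integrals on a dense open set, and the issue is whether some function of them other than the expected ones happens to be polynomial in $p$.

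We will show that this does not happen, even locally and even within the following much larger classes of functions.

\begin{definition}
An analytic function $F$ on a connected open set $V\subseteq\Ch\times\R^n$ is called polynomial, rational or algebraic in the momenta if for every $(q,p)\in V$ the germ of $F(q,\cdot\,)$ at $p$ is polynomial, rational or algebraic, respectively.
\end{definition}

Our main tool is the inverse spectral transform for multi-peakons due to Beals, Sattinger and Szmigielski \cite{besasz00}. In Section~\ref{secScat} we use it to transfer algebraic relations from the cotangent fibres to the asymptotic positions and velocities. An integral that is algebraic in the momenta turns out to be an algebraic function of the incoming data and also of the outgoing data. These differ by logarithmic phase shifts, and we deduce in Section~\ref{secInt} that the integral depends only on the spectrum. The general principle that additional integrals constrain scattering is familiar; see \cite{zash88}. The result is that on every connected open subset of $\Ch$ the Killing tensors span the polynomial algebra
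\begin{align*}
 \R[I_1,\dots,I_n],
\end{align*}
see Corollary~\ref{corKilling}, and that rational and algebraic integrals are rational and algebraic functions of $I_1,\dots,I_n$, see Theorems~\ref{thmAlg} and~\ref{thmRat}.

A Killing tensor need not be the symbol of an operator commuting with the Laplace--Beltrami operator $\Delta_g$, as is known from \cite{ca77}. In Section~\ref{secLB} we determine exactly when it is. According to Theorem~\ref{thmLB}, the differential operators that commute with $\Delta_g$ form the algebra
\begin{align*}
 \C[\partial_1+\dots+\partial_n,\,\Delta_g].
\end{align*}
Hence $\Delta_g$ is not quantum integrable for any $n\geq3$, although it becomes so after subtracting an explicit potential.

\subsection*{Notation}
Functions are allowed to be complex-valued, and analytic means real analytic. We write $\partial_j=\partial/\partial q_j$ and
\begin{align*}
 \{F,G\}=\sum_{j=1}^n \frac{\partial F}{\partial p_j}\frac{\partial G}{\partial q_j}-\frac{\partial F}{\partial q_j}\frac{\partial G}{\partial p_j},
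\end{align*}
so that a first integral is a solution of $\{H,F\}=0$. In terms of $a_j=\E^{q_j-q_{j+1}}$, one has $g^{ij}=a_i\cdots a_{j-1}$ for $i<j$ and $\det(g^{ij})=\prod_j(1-a_j^2)$. Thus $H$ and all $I_k$ are polynomials in $(a,p)$, and the metric extends holomorphically from $\Ch$ to the connected set
\begin{align*}
 \Omega=\{q\in\C^n\mid a_j^2\neq1 \text{ for } j=1,\dots,n-1\}.
\end{align*}
The $k$-th elementary symmetric polynomial is denoted by $E_k$.

\section{The scattering map}\label{secScat}

Let $\Lambda$ be the set of all $c\in\R^n$ with nonzero entries $c_1<\dots<c_n$. For $x\in\R^n$ and $c\in\Lambda$ we set $\tau_0^m=1$ and
\begin{align}\label{eqntau}
 \tau_k^m(x,c)=\sum_{|S|=k}\ \prod_{r\in S}\frac{\E^{x_r}}{c_r^{m}}\prod_{\substack{r,s\in S\\ r<s}}\Bigl(\frac1{c_r}-\frac1{c_s}\Bigr)^2, \qquad k=1,\dots,n,
\end{align}
where $S$ runs over subsets of $\{1,\dots,n\}$. On the open set $\Sp\subseteq\R^n\times\Lambda$ where no $\tau_k^1$ vanishes, we define $\Psi(x,c)=(q,p)$ by
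\begin{align}\label{eqnPsi}
 q_{n+1-k}=\ln\frac{\tau_k^0}{\tau_{k-1}^2}, \qquad p_{n+1-k}=\frac{\tau_k^0\,\tau_{k-1}^2}{\tau_k^1\,\tau_{k-1}^1}, \qquad k=1,\dots,n.
\end{align}
The following solution of the peakon equations is taken from \cite{besasz00}, with the normalization used in \cite{lush19}.

\begin{theorem}[Beals, Sattinger and Szmigielski]\label{thmBSS}
The map $\Psi$ is an analytic diffeomorphism from $\Sp$ onto $\Ph=\Ch\times(\R\setminus\{0\})^n$. The eigenvalues of $L$ at $\Psi(x,c)$ are $c_1,\dots,c_n$, so that $I_k\circ\Psi=E_k(c)$. The curves $t\mapsto\Psi(x+tc,c)$ are trajectories of $H$ wherever they are defined.
\end{theorem}

In particular, the functions $c_r$ and $c_sx_r-c_rx_s$ provide the $2n-1$ analytic integrals mentioned in the introduction. The long-time asymptotics of $\Psi$ were also found in \cite{besasz00}. Since we need them together with derivatives, we repeat the short computation. Put
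\begin{align*}
 \delta_r^+(c)=2\sum_{s>r}\ln\Bigl|\frac{c_s-c_r}{c_r}\Bigr|, \qquad \delta_r^-(c)=2\sum_{s<r}\ln\Bigl|\frac{c_s-c_r}{c_r}\Bigr|,
\end{align*}
let $\iota_+$ be the identity and let $\iota_-$ reverse the order of the entries of both $q$ and $p$. We then introduce the maps
\begin{align*}
 \Psi_\pm(x,c)=\iota_\pm\Psi(x-\delta^\pm(c),c).
\end{align*}

\begin{lemma}\label{lemAsym}
For every $(x,c)\in\R^n\times\Lambda$, the difference
\begin{align*}
 \Psi_\pm(x+tc,c)-(x+tc,c)
\end{align*}
is defined for large $\pm t$. It tends to zero exponentially as $t\to\pm\infty$, and so does each of its partial derivatives with respect to $(x,c)$.
\end{lemma}

\begin{proof}
The dominant term of $\tau_k^m(x+tc,c)$ belongs to $S=\{n-k+1,\dots,n\}$ as $t\to+\infty$ and to $S=\{1,\dots,k\}$ as $t\to-\infty$. After division by this term, we are left with one plus a finite sum of terms $h(x,c)\E^{-|t|\ell(c)}$, where $h$ is analytic and $\ell$ is linear and positive on $\Lambda$. These terms and their derivatives decay exponentially. Inserting only the dominant terms into \eqref{eqnPsi} gives $\iota_\pm(x+tc+\delta^\pm(c),c)$.
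\end{proof}

The passage from incoming to outgoing data is therefore translation of $x$ by
\begin{align}\label{eqndelta}
 \delta^+(c)-\delta^-(c)=2\sum_{r<s}\ln|c_s-c_r|\,(\mathbf{e}_r-\mathbf{e}_s)-2\sum_{r}(n+1-2r)\ln|c_r|\,\mathbf{e}_r,
\end{align}
where $\mathbf{e}_1,\dots,\mathbf{e}_n$ is the standard basis of $\R^n$.

In order to treat our three classes of integrals at once, we call analytic functions $F_0,\dots,F_m$ on an open subset of $\Ch\times\R^n$ {\em fibrewise dependent} with degrees $d_0,\dots,d_m$ if at every point $(q,p)$ of this set the germs at $w=0$ of
\begin{align}\label{eqnGerms}
 w^\alpha F_j(q,p+w), \qquad j=0,\dots,m,\quad |\alpha|\leq d_j,
\end{align}
are linearly dependent. Here $\alpha$ is a multi-index. Note that $N$ analytic germs are linearly dependent if and only if all $N\times N$ minors of the matrix of their Taylor coefficients vanish. For \eqref{eqnGerms} these minors are analytic in $(q,p)$, so that fibrewise dependence extends from a nonempty open subset to any connected domain of the functions $F_j$. The next result says that it also survives the limits $t\to\pm\infty$.

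\begin{proposition}\label{propTransfer}
Let $F_0,\dots,F_m$ be analytic first integrals on an open subset of $\Ph$ which are fibrewise dependent with degrees $d_0,\dots,d_m$, and set
\begin{align}\label{eqnfpm}
 f_j^\pm(x,c)=F_j\bigl(\Psi(x-\delta^\pm(c),c)\bigr).
\end{align}
Then for either sign and every $(x,c)$ in the domain of these functions, each of the two families of germs at $w=0$
\begin{align*}
 \bigl(w^\alpha f_j^\pm(x,c+w)\bigr)_{j,\,|\alpha|\leq d_j} \qquad\text{and}\qquad \bigl(w^\alpha f_j^\pm(x+w,c)\bigr)_{j,\,|\alpha|\leq d_j}
\end{align*}
is linearly dependent.
\end{proposition}

\begin{proof}
We fix the sign and the point $(x,c)$, and consider the germs at $(y,v)=(0,0)$
\begin{align*}
 \chi_t(y,v)=\Psi_\pm(x+y+t(c+v),c+v)-\Psi_\pm(x+tc,c).
\end{align*}
They are defined and invertible for small $|t|$ as well as for large $\pm t$. Let $\gamma_t(w)=\chi_t^{-1}(0,w)$, which parametrizes the cotangent fibre at time $t$, pulled back to time zero. By \eqref{eqntau} and \eqref{eqnPsi}, every Taylor coefficient of $\chi_t$ is a rational function of $t$ and the exponentials $\E^{tc_r}$, and thus meromorphic in $t\in\C$. The same holds for the Taylor coefficients of $\gamma_t$, since they are polynomials in those of $\chi_t$ and in the reciprocal of its Jacobian determinant at zero.

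Let $M(t)$ be one of the maximal minors of the Taylor coefficients of the germs
\begin{align}\label{eqnGermst}
 w^\alpha f_j^\pm\bigl((x,c)+\gamma_t(w)\bigr), \qquad j=0,\dots,m,\quad |\alpha|\leq d_j.
\end{align}
As $\gamma_t(0)=0$, this involves only the germs of $f_j^\pm$ at the fixed point $(x,c)$, and so $M$ is meromorphic on $\C$. Because $F_j$ is a first integral, for small $|t|$ we have
\begin{align*}
 f_j^\pm\bigl((x,c)+\gamma_t(w)\bigr)=(F_j\circ\iota_\pm)\bigl(\Psi_\pm(x+tc,c)+(0,w)\bigr).
\end{align*}
Hence our assumption gives $M(t)=0$ for small $|t|$, and $M$ vanishes identically.

Now write $A_t(y,v)=(y+tv,v)$. By Lemma~\ref{lemAsym}, each Taylor coefficient of $\chi_t-A_t$ decays exponentially as $t\to\pm\infty$. Since $A_t^{-1}=A_{-t}$ grows only linearly, the germ $\chi_t\circ A_t^{-1}$ is exponentially close to the identity, coefficient by coefficient, and then so is its inverse $A_t\circ\chi_t^{-1}$. Consequently, each Taylor coefficient of $\gamma_t(w)-(-tw,w)$ decays exponentially. Let $M_0(t)$ be the minor obtained by replacing \eqref{eqnGermst} with
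\begin{align}\label{eqnGermsfree}
 w^\alpha f_j^\pm(x-tw,c+w), \qquad j=0,\dots,m,\quad |\alpha|\leq d_j.
\end{align}
Then $M_0$ is a polynomial in $t$ and $M_0(t)=M_0(t)-M(t)\to0$ as $t\to\pm\infty$. It follows that $M_0=0$, which means that the germs \eqref{eqnGermsfree} are linearly dependent for every $t\in\R$.

Taking $t=0$ proves the first claim. For $t\neq0$, replacing $w$ with $-w/t$ shows that the germs $w^\alpha f_j^\pm(x+w,c-w/t)$ are linearly dependent. The second claim follows by letting $t\to\infty$ in their minors.
\end{proof}

\section{The first integrals}\label{secInt}

Proposition~\ref{propTransfer} provides relations in the variables $x$ and $c$ separately. They can be combined by the classical principle of separate algebraicity \cite[Chapter~IX]{boma48}, of which we need the following version.

\begin{lemma}\label{lemSep}
Let $f$ be analytic on a product $B_1\times B_2$ of open balls. Suppose that $f(x,\cdot\,)$ is algebraic for every $x\in B_1$, and that for some $d$ and every $c\in B_2$ the functions $x^\alpha f(x,c)^j$ with $|\alpha|,\,j\leq d$ are linearly dependent on $B_1$. Then $f$ is algebraic.
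\end{lemma}

\begin{proof}
List the functions $x^\alpha f^j$ as $h_1,\dots,h_N$ and let $r$ be the largest dimension of the span of $h_1(\,\cdot\,,c),\dots,h_N(\,\cdot\,,c)$ for $c\in B_2$, so that $1\leq r<N$. After reordering, there are points $x^1,\dots,x^r\in B_1$ such that $\det(h_i(x^l,c))_{i,l\leq r}$ does not vanish identically. The corresponding determinant of $h_1,\dots,h_{r+1}$ at the points $x^1,\dots,x^r,x$ is zero. Expanding it gives
\begin{align*}
 \sum_{i=1}^{r+1}A_i(c)h_i(x,c)=0,
\end{align*}
where $A_{r+1}\neq0$ and each $A_i$ is a polynomial in the algebraic functions $f(x^l,\cdot\,)$. Thus $f$ is a root of a nonzero polynomial with algebraic coefficients.
\end{proof}

\begin{theorem}\label{thmAlg}
Let $F$ be a first integral on a connected open set $V\subseteq\Ch\times\R^n$ which is algebraic in the momenta. Then there is a nonzero polynomial $P$ with constant coefficients such that $P(I_1,\dots,I_n,F)=0$ on $V$.
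\end{theorem}

\begin{proof}
By analyticity, it suffices to prove the relation on some nonempty open subset of $V$. For each $d$, the set of points at which the germs $w^\alpha F(q,p+w)^j$ with $|\alpha|,\,j\leq d$ are linearly dependent is closed in $V$, and these sets cover $V$. By Baire's theorem, we may shrink $V$ so that $V\subseteq\Ph$ and $1,F,\dots,F^d$ are fibrewise dependent with all degrees equal to $d$. Define $f^\pm$ from $F$ as in \eqref{eqnfpm}. After shrinking $V$ again, Proposition~\ref{propTransfer} and Lemma~\ref{lemSep} show that both $f^+$ and $f^-$ are algebraic.

The phase shift \eqref{eqndelta} has the form $\sum_{\nu=1}^N\ln|\ell_\nu(c)|\,v_\nu$ with pairwise non-proportional linear forms $\ell_\nu$ and constant vectors $v_\nu$. These vectors span $\R^n$, as they include nonzero multiples of $\mathbf{e}_1$ (here we use $n\geq2$) and of all $\mathbf{e}_1-\mathbf{e}_s$. Fix $(x^0,c^0)$ in the domain of $f^-$. The function
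\begin{align*}
 G(x,c,y)=f^+\Bigl(x+\sum_{\nu=1}^N y_\nu v_\nu,c\Bigr)-f^-(x,c)
\end{align*}
is analytic and algebraic on a ball around the point $(x^0,c^0,y^0)$ with $y_\nu^0=\ln|\ell_\nu(c^0)|$. By \eqref{eqnfpm}, it vanishes whenever $y_\nu=\ln|\ell_\nu(c)|$ for all $\nu$.

Suppose that $G$ is not identically zero. A polynomial equation of least degree for $G$ then has a nonzero constant coefficient $A\in\C[x,c,y]$, and $A$ vanishes wherever $G$ does. Hence
\begin{align*}
 A\bigl(x,c,\ln|\ell_1(c)|,\dots,\ln|\ell_N(c)|\bigr)=0
\end{align*}
near $(x^0,c^0)$. We continue this identity holomorphically in $c$ within the complement of the complex hyperplanes $\ell_\nu=0$. A loop around one of them adds $2\pi\I$ to the corresponding logarithm and leaves the others unchanged. So for all $(x,c)$ near $(x^0,c^0)$, the polynomial $A(x,c,\cdot\,)$ vanishes on a translate of $(2\pi\I\Z)^N$. This forces $A=0$, a contradiction.

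Therefore $G=0$. Differentiating with respect to each $y_\nu$ shows that $f^+$ is locally independent of $x$. We conclude that
\begin{align}\label{eqnphi}
 F(\Psi(x,c))=\phi(c)
\end{align}
on a nonempty open set, where $\phi$ is algebraic. Since $\C(c_1,\dots,c_n)$ is an algebraic extension of $\C(E_1,\dots,E_n)$, the claim follows from Theorem~\ref{thmBSS}.
\end{proof}

For the two smaller classes it remains to see that $\phi$ is symmetric.

\begin{theorem}\label{thmRat}
A first integral on a connected open subset of $\Ch\times\R^n$ which is rational in the momenta is a rational function of $I_1,\dots,I_n$. If it is polynomial in the momenta, then it is a polynomial in $I_1,\dots,I_n$.
\end{theorem}

\begin{proof}
Let $F$ be the integral. By Baire's theorem, $1$ and $F$ are fibrewise dependent on some open subset of $\Ph$, with degrees $(d,d)$ in the rational case and $(d,0)$ in the polynomial case. The preceding proof gives \eqref{eqnphi} on a smaller open set, and Proposition~\ref{propTransfer} shows that $\phi=A/B$ for polynomials $A$ and $B\neq0$, where $B=1$ in the polynomial case.

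Let $Z$ be the connected open set of all $p\in\R^n$ with at most one vanishing entry. The eigenvalues of $L$ are real and simple on $\Ch\times Z$. Indeed, if exactly one $p_j$ vanishes, then they consist of zero and the distinct nonzero eigenvalues belonging to the other $n-1$ peakons. The vector $c(q,p)$ of increasingly ordered eigenvalues is thus analytic on $\Ch\times Z$. The functions $B\circ c$ and $A\circ c$ are fibrewise dependent on an open subset, and hence on all of $\Ch\times Z$. For every $q\in\Ch$ we obtain polynomials $P_q$ and $Q_q$ of degree at most $d$, not both zero, with
\begin{align*}
 Q_q(p)A(c(q,p))=P_q(p)B(c(q,p)), \qquad p\in Z.
\end{align*}
We normalize the coefficient vector of $(P_q,Q_q)$ and let all gaps $q_{j+1}-q_j$ tend to infinity. Then $L$ tends to the diagonal matrix with entries $p_j$, so that $c(q,p)$ tends to the increasing rearrangement $p^\uparrow$ of $p$. Along a subsequence we get a nonzero pair $(P,Q)$ such that
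\begin{align*}
 Q(p)A(p^\uparrow)=P(p)B(p^\uparrow), \qquad p\in Z,
\end{align*}
and $Q\neq0$ because $B\neq0$. Every permutation of the variables agrees with $p\mapsto p^\uparrow$ on some open set, and therefore turns $\phi$ into the same rational function $P/Q$. Hence $\phi$ is symmetric, which makes it a rational function of $E_1,\dots,E_n$, and a polynomial in them when $B=1$.
\end{proof}

We can now answer the question from \cite{bokoma}.

\begin{corollary}\label{corKilling}
Let $U\subseteq\Ch$ be open, connected and nonempty. The products
\begin{align*}
 I_1^{m_1}I_2^{m_2}\cdots I_n^{m_n}, \qquad m_1+2m_2+\dots+nm_n=d,
\end{align*}
form a basis for the space of smooth Killing tensors of degree $d$ of $g$ on $U$.
\end{corollary}

\begin{proof}
Smooth Killing tensors are analytic by Lemma~\ref{lemCont}, so Theorem~\ref{thmRat} applies. The functions $I_k$ are homogeneous of degree $k$ in $p$, and they are algebraically independent by Theorem~\ref{thmBSS}.
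\end{proof}

In particular, any two Killing tensors are in involution, and those which are not polynomials in Killing tensors of lower degree exist precisely in the degrees $1,\dots,n$.

\begin{corollary}
If $n\geq3$, then the Hamilton--Jacobi equation for $H$ is not additively separable in any local coordinates on $\Ch$, orthogonal or not.
\end{corollary}

\begin{proof}
Separability of a geodesic Hamilton--Jacobi equation in dimension $n$ implies the local existence of $n$ functionally independent Killing tensors of degree at most two \cite{be97}. By Corollary~\ref{corKilling}, all of these are functions of $I_1$ and $I_2$.
\end{proof}

\begin{remark}
Theorems~\ref{thmAlg} and~\ref{thmRat} also hold for the open Toda lattice with Hamiltonian $\frac12\sum_jp_j^2+\sum_j\E^{q_j-q_{j+1}}$ and its spectral invariants. Moser's solution \cite{mo75} replaces Theorem~\ref{thmBSS}, with
\begin{align*}
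 q_{n+1-k}=\ln\frac{\tau_k}{\tau_{k-1}}, \qquad p=\sum_r c_r\frac{\partial q}{\partial x_r}, \qquad \tau_k=\sum_{|S|=k}\ \prod_{r\in S}\E^{x_r}\prod_{\substack{r,s\in S\\ r<s}}(c_r-c_s)^2,
\end{align*}
and the Jacobi matrix replaces $L$. The only change in the proofs is that the second sum in \eqref{eqndelta} is absent, so that the vectors $v_\nu$ span just the hyperplane $\sum_rx_r=0$. However, $f^+$ is also invariant under translation of $x$ along $c$, and $c$ lies outside this hyperplane on a dense set.
\end{remark}

\section{The Laplace--Beltrami operator}\label{secLB}

Throughout this section, differential operators have smooth coefficients on a fixed nonempty connected open set $U\subseteq\Ch$. We assign the symbol $p_j$ to $\partial_j$, so that commutators correspond to Poisson brackets at the level of principal symbols. The formal transpose of $D$ with respect to Lebesgue measure is denoted by $D^\top$.

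We begin with a quantization that does preserve integrability. It is an instance of the standard construction of commuting operators for the Heisenberg spin chain. The entries of the matrix
\begin{align*}
 S_j=\begin{pmatrix}\partial_j & -\E^{q_j}(\partial_j+\frac12)\\ \E^{-q_j}(\partial_j-\frac12) & -\partial_j\end{pmatrix}
\end{align*}
satisfy the commutation relations of the matrix units of $\mathfrak{gl}_2$, and entries with different $j$ commute. By the evaluation homomorphism and the coproduct of the Yangian \cite[Chapter~1]{mo07}, the entries of $T(u)=(1+S_1/u)\cdots(1+S_n/u)$ then satisfy
\begin{align*}
 (u-v)[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u).
\end{align*}
Taking all indices equal to one shows that the coefficients in
\begin{align*}
 T_{11}(u)=1+\hat I_1u^{-1}+\dots+\hat I_nu^{-n}
\end{align*}
commute with each other. The principal symbol of $S_j$ is $p_j$ times the product of the column $(1,\E^{-q_j})$ and the row $(1,-\E^{q_j})$, so that of $\hat I_k$ is \eqref{eqnIk}. Every entry of $S_j$ changes sign under formal transposition, which gives $\hat I_k^\top=(-1)^k\hat I_k$. We have $\hat I_1=\partial_1+\dots+\partial_n$ and set
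\begin{align*}
 \Delta_0=\hat I_1^2-2\hat I_2=\sum_{i,j}\partial_ig^{ij}\partial_j-\frac12\sum_{i<j}g^{ij}.
\end{align*}

\begin{proposition}
The differential operators that commute with $\Delta_0$ are precisely the polynomials in $\hat I_1,\dots,\hat I_n$.
\end{proposition}

\begin{proof}
The principal symbol of such an operator is a Killing tensor, and thus equal to $P(I_1,\dots,I_n)$ for a weighted homogeneous polynomial $P$ by Corollary~\ref{corKilling}. Subtracting $P(\hat I_1,\dots,\hat I_n)$ lowers the order, and the claim follows by induction.
\end{proof}

The Riemannian density of $g$ is $\rho^2$, where $\rho=\prod_j(1-a_j^2)^{-1/4}$. Consequently,
\begin{align}\label{eqnW}
 \rho\,\Delta_g\,\rho^{-1}=\Delta_0+W, \qquad W=\frac12\sum_{i<j}g^{ij}-\frac1\rho\sum_{i,j}\partial_i\bigl(g^{ij}\partial_j\rho\bigr).
\end{align}
In particular, $\Delta_g-W$ belongs to a family of $n$ independent commuting operators. The potential $W$ is rational in $a$ and holomorphic on $\Omega$. The obstruction for $\Delta_g$ itself will come from the pole of $W$ along the complex hypersurface where
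\begin{align*}
 s=1+a_1
\end{align*}
vanishes. There we have $\sum_{i,j}g^{ij}\partial_is\,\partial_js=2a_1^2(1-a_1)=4$, and $\rho$ contains the factor $s^{-1/4}$. So near a point with $s=0$ and $a_j^2\neq1$ for $j\geq2$, the function $s^2W$ is holomorphic and
\begin{align}\label{eqnWpole}
 s^2W\big|_{s=0}=-\frac14\cdot\frac54\cdot4=-\frac54.
\end{align}
The following lemma exploits the branching that this pole causes in complex time, in the manner of the non-integrability arguments of Kozlov \cite{ko96} and Ziglin \cite{zi82}. With $b=p_2+a_2p_3+\dots+a_2\cdots a_{n-1}p_n$, one has
\begin{align*}
 \{H,s\}=a_1(1-a_1)(p_1-b),
\end{align*}
so the condition $p_1=b$ describes the geodesics tangent to our hypersurface.

\begin{lemma}\label{lemTangent}
Let $n\geq3$ and let $K\in\C[I_1,\dots,I_n]$ be homogeneous of degree $m\geq2$ in $p$. Suppose that
\begin{align}\label{eqnCohom}
 \{H,\sigma\}=\{K,W\}
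\end{align}
has a smooth solution $\sigma$ on $U\times\R^n$ which is a homogeneous polynomial of degree $m-2$ in $p$. Then the polynomial $\partial K/\partial p_1-\partial K/\partial p_2$ in $(a,p)$ vanishes whenever $a_1=-1$ and $p_1=b$.
\end{lemma}

\begin{proof}
The polynomial in question equals $\{K,s\}/a_1$. The set where $a_1=-1$ and $p_1=b$ is parametrized by $a_2,\dots,a_{n-1}$ and $p_2,\dots,p_n$. On this set $\{H,\{H,s\}\}$ is a nonzero polynomial, as it equals $-4p_2^2$ when $a_2=0$. By density, it is enough to prove $\{K,s\}(z^*)=0$ for all $z^*=(q^*,p^*)\in\C^{2n}$ at which
\begin{align*}
 s=\{H,s\}=0, \qquad \{H,\{H,s\}\}\neq0, \qquad a_j^2\neq1 \text{ for } j\geq2.
\end{align*}

Choose a small neighborhood $N$ of $q^*$ which is a polydisc in coordinates that include $s$. By Lemma~\ref{lemCont}, we may continue $\sigma$ along a path in $\Omega$ from $U$ into $N\setminus\{s=0\}$, and further along all paths in the latter set. Going once around $s=0$ changes $\sigma$ by a solution of the homogeneous equation, since the right-hand side of \eqref{eqnCohom} is single-valued. Continued back to $U$, this difference is a local Killing tensor. By Corollary~\ref{corKilling}, it equals $2\pi\I R$ for some $R\in\C[I_1,\dots,I_n]$. Hence $\sigma-R\ln s$ is single-valued on $(N\setminus\{s=0\})\times\C^n$.

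The function $H$ is entire, so its flow $\varphi_t(z)$ is holomorphic for $(t,z)$ near $(0,z^*)$. The Weierstrass preparation theorem gives
\begin{align}\label{eqnWeier}
 s(\varphi_t(z))=e(t,z)\bigl((t-t_0(z))^2-\eta(z)\bigr)
\end{align}
with holomorphic functions such that $e(0,z^*)\neq0$ and $t_0(z^*)=\eta(z^*)=0$. Setting $t=0$, we find
\begin{align}\label{eqndeta}
 ds=-e(0,z^*)\,d\eta \quad\text{at } z^*,
\end{align}
and in particular $\eta$ is not identically zero. Because of \eqref{eqnWpole}, we may write
\begin{align*}
 W(\varphi_t(z))=\frac{h(t,z)}{\bigl((t-t_0(z))^2-\eta(z)\bigr)^2}
\end{align*}
with a holomorphic $h$ such that $h(0,z^*)\neq0$. Where $\eta\neq0$, let $\omega$ be a local branch of $\sqrt\eta$. The residue of $W(\varphi_t(z))$ at $t=t_0+\omega$ is
\begin{align*}
 r(z)=\frac{\kappa(\omega(z),z)}{\omega(z)^3}, \qquad \kappa(\omega,z)=\frac{\omega\,h_t(t_0(z)+\omega,z)-h(t_0(z)+\omega,z)}{4},
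\end{align*}
where $\kappa$ is holomorphic near $(0,z^*)$ and $\kappa(0,z^*)\neq0$.

The flow preserves $K$ and the Poisson bracket, so that \eqref{eqnCohom} yields
\begin{align*}
 \frac{d}{dt}\sigma(\varphi_t(z))=\{K,W\circ\varphi_t\}(z).
\end{align*}
We integrate this over a small circle around $t_0+\omega$, which is a simple zero of \eqref{eqnWeier}. As $R$ is constant along the flow, the result is $R=\{K,r\}$. Using $\{K,\omega\}=\{K,\eta\}/(2\omega)$, we arrive at
\begin{align*}
 \omega^5R=-\frac32\,\kappa(\omega,z)\{K,\eta\}+\OO(\omega).
\end{align*}
Letting $z\to z^*$ through points with $\eta\neq0$ gives $\{K,\eta\}(z^*)=0$, and \eqref{eqndeta} finishes the proof.
\end{proof}

\begin{lemma}\label{lemTwo}
Under the assumptions of Lemma~\ref{lemTangent}, the function $K$ is a polynomial in $I_1$ and $I_2$.
\end{lemma}

\begin{proof}
Write $K=P(I_1,\dots,I_n)$ and $\phi=P(E_1,\dots,E_n)$. As $\phi$ is symmetric, there is a polynomial $\psi$ with
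\begin{align*}
 \phi(c)=\psi\bigl(E_1(c_1,c_2,c_3),E_2(c_1,c_2,c_3),E_3(c_1,c_2,c_3),c_4,\dots,c_n\bigr).
\end{align*}
We specialize to $a_1=-1$ and $a_j=0$ for $j\geq3$. Then \eqref{eqnIk} gives
\begin{align*}
 1+\sum_{k=1}^nI_ku^k=(1+J_1u+J_2u^2+J_3u^3)\prod_{j\geq4}(1+p_ju),
\end{align*}
and hence $K=\psi(J_1,J_2,J_3,p_4,\dots,p_n)$, where $J_1=p_1+p_2+p_3$ and
\begin{align*}
 J_2=2p_1p_2+(1+a_2)p_1p_3+(1-a_2)p_2p_3, \qquad J_3=2(1-a_2)p_1p_2p_3.
\end{align*}
At points with $p_1=b=p_2+a_2p_3$, the derivative $\partial/\partial p_1-\partial/\partial p_2$ of $J_1$ and of $J_2$ is zero, while that of $J_3$ is $-2a_2(1-a_2)p_3^2$. By Lemma~\ref{lemTangent}, the derivative of $\psi$ with respect to its third argument vanishes at all the corresponding values $(J_1,J_2,J_3,p_4,\dots,p_n)$.

These values fill an open set. Indeed, for $p_3\neq0$ we can eliminate $a_2$ and get
\begin{align*}
 J_2=p_1^2+p_2^2+(p_1+p_2)p_3, \qquad J_3=2p_1p_2(p_3-p_1+p_2).
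\end{align*}
The Jacobian determinant of the resulting polynomial map $(p_1,p_2,p_3)\mapsto(J_1,J_2,J_3)$ is not identically zero, since it equals $-2$ at $(1,0,0)$. Thus $\psi$ does not depend on its third argument.

It follows that the first three entries of $\nabla\phi$ form a linear combination of $(1,1,1)$ and $(c_1,c_2,c_3)$. By symmetry, the analogous statement holds for any three entries. So all $3\times3$ minors of the matrix with rows $\nabla\phi$, $(1,\dots,1)$ and $c$ vanish, which means that $d\phi\wedge dE_1\wedge dE_2=0$. Since $E_1,\dots,E_n$ are local coordinates on $\Lambda$, the polynomial $P$ depends only on its first two variables.
\end{proof}

\begin{theorem}\label{thmLB}
A differential operator on $U$ commutes with $\Delta_g$ if and only if it is a polynomial in $\Delta_g$ and $\partial_1+\dots+\partial_n$.
\end{theorem}

\begin{proof}
The vector field $\hat I_1=\partial_1+\dots+\partial_n$ commutes with $\Delta_g$ and with multiplication by $\rho$. This proves sufficiency and, by \eqref{eqnW}, allows us to replace $\Delta_g$ with $\Delta_0+W$. Let $D$ be an operator of order $m$ that commutes with $\Delta_0+W$. Its principal symbol is $K=P(I_1,\dots,I_n)$ for a weighted homogeneous $P$ by Corollary~\ref{corKilling}. It suffices to show that $K$ is a polynomial in $I_1$ and $I_2$, for then we can lower the order of $D$ by subtracting a polynomial in $\hat I_1$ and $\Delta_0+W$, and conclude by induction. This is clear if $n=2$ or $m\leq2$, so let $n,\,m\geq3$.

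As $\Delta_0+W$ equals its transpose, we may replace $D$ with $(D+(-1)^mD^\top)/2$ without changing $K$. The operator $D'=D-P(\hat I_1,\dots,\hat I_n)$ then has order at most $m-1$ and transpose $(-1)^mD'$. Transposition multiplies a symbol of degree $m-1$ by $(-1)^{m-1}$, so the order of $D'$ is in fact at most $m-2$. Denote its symbol of degree $m-2$ by $\sigma/2$. Since $\Delta_0$ commutes with all $\hat I_k$, we have
\begin{align*}
 [\Delta_0+W,D']=[P(\hat I_1,\dots,\hat I_n),W].
\end{align*}
Comparing symbols of degree $m-1$ gives \eqref{eqnCohom}, and Lemma~\ref{lemTwo} applies.
\end{proof}

Thus none of the Killing tensors $I_3,\dots,I_n$ can be completed by lower order terms to an operator commuting with $\Delta_g$, however small the set $U$ is.

\appendix

\section{The inhomogeneous Killing equation}

It is well known that the Killing equation is of finite type; see, for example, \cite{krma12, krma16}. We prove the consequence of this fact that was used above, including the inhomogeneous case.

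\begin{lemma}\label{lemCont}
Let $U\subseteq\Ch$ be open and let $\sigma$ be a smooth function on $U\times\R^n$ which is a homogeneous polynomial of degree $d$ in $p$. Suppose that the coefficients of the polynomial $\{H,\sigma\}$ in $p$ extend holomorphically to $\Omega$. Then the coefficients of $\sigma$ are analytic, and their germs can be continued holomorphically along every path in $\Omega$.
\end{lemma}

\begin{proof}
We pass to the velocities $v_i=\sum_jg^{ij}p_j$, a linear change of variables that is holomorphic and invertible on $\Omega$. In these variables, the equation reads
\begin{align}\label{eqnKillingv}
 X\sigma=\sum_{i,j,l}\Gamma_{ij}^l(q)v_iv_j\frac{\partial\sigma}{\partial v_l}+Q(q,v), \qquad X=\sum_iv_i\frac{\partial}{\partial q_i},
\end{align}
where the Christoffel symbols $\Gamma_{ij}^l$ and the coefficients of $Q$ are holomorphic on $\Omega$.

The operator $X$ is injective on polynomials $f$ that are homogeneous of degree $d+1$ in $q$ and of degree $d$ in $v$. To see this, use the inner product for which the monomials $q^\alpha v^\beta$ are orthogonal with squared norm $\alpha!\beta!$. The adjoint of $X$ is $X^*=\sum_iq_i\,\partial/\partial v_i$, and $[X^*,X]$ multiplies $f$ by the difference $(d+1)-d$ of its degrees. Hence $\|Xf\|^2=\|X^*f\|^2+\|f\|^2$.

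Applied to the Taylor terms of order $d+1$ of $\sigma$ at an arbitrary point, this shows that the derivatives of order $d+1$ of the coefficients of $\sigma$ are fixed linear combinations of the derivatives of order $d$ of the coefficients of $X\sigma$. By \eqref{eqnKillingv}, the vector $Y$ of all derivatives of order at most $d$ of the coefficients of $\sigma$ therefore satisfies a system
\begin{align*}
 \partial_iY=A_i(q)Y+B_i(q), \qquad i=1,\dots,n,
\end{align*}
with $A_i$ and $B_i$ holomorphic on $\Omega$.

Now take a complex ball in $\Omega$ whose center $q^0$ is a point near which $Y$ is given. Along each segment from $q^0$, the system becomes a linear ordinary differential equation that depends holomorphically on the endpoint. Solving it with initial value $Y(q^0)$ defines a holomorphic function on the whole ball. By uniqueness, this function agrees with $Y$ near $q^0$, and so it satisfies the system by the identity theorem. The argument applies both to the smooth solution at a point of $U$ and to a holomorphic germ of a solution at any point of $\Omega$. A finite chain of such balls gives the continuation along any path.
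\end{proof}

\end{document}
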